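\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\h}{{\widetilde h}}

\title{A direct proof of the concentration of information\\
for log-concave distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The theorem of Bobkov and Madiman on the concentration of $-\log f(X)$, for
$X$ with a log-concave density $f$ on $\R^n$, is obtained by squaring the
inequality that defines log-concavity and integrating it. The proof is
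self-contained, involves no differentiation, and improves the original
constants.
\end{abstract}

\section{Introduction}

Let $X$ be a random vector in $\R^n$ with a (Borel) density $f$. Its
information content and its entropy are
\[
\h(X)=-\log f(X),\qquad h(X)=\E\,\h(X).
\]
If the coordinates of $X$ are independent, then $\h(X)$ is a sum of $n$
independent terms, and one expects it to stay within about $\sqrt n$ of
$h(X)$. Bobkov and Madiman \cite{BM} discovered that this happens under any
dependence, as long as $f$ is log-concave, that is,
\begin{equation}\label{eq:lc}
f(x)^a f(y)^b\le f(ax+by),\qquad x,y\in\R^n,\quad a,b>0,\quad a+b=1.
\end{equation}
The aim of this note is a simple proof of their main theorem, in the
following form.

\begin{theorem}\label{thm:exp}
If $X$ has a log-concave density on $\R^n$, then $h(X)$ is finite and
\[
\PP\bigl\{|\h(X)-h(X)|\ge t\sqrt n\bigr\}\le 2e^{-t/3},\qquad t>0.
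\]
\end{theorem}

Their Gaussian estimate comes out of the same computation.

\begin{theorem}\label{thm:gaus}
Under the same assumption,
\[
\PP\bigl\{|\h(X)-h(X)|\ge t\sqrt n\bigr\}\le 2e^{-t^2/6},
\qquad 0\le t\le 2\sqrt n.
\]
\end{theorem}

In \cite{BM} the right-hand sides are $2e^{-t/16}$ and $3e^{-t^2/16}$, on the
same ranges of $t$. For $t=\varepsilon\sqrt n$ the first bound is summable in
$n$, which gives the extension of the Shannon--McMillan--Breiman theorem found
there.

The original proof combines the Lov\'asz--Simonovits localization lemma with
reverse Lyapunov inequalities on the line. Nguyen \cite{Ngu} and Wang
\cite{Wan} later found the optimal variance bound $\Var(\h(X))\le n$, which
also follows from a dimensional Brascamp--Lieb inequality \cite{BGG,Che}. The
simplest earlier proof of the deviation bounds that we know of is due to
Fradelizi, Madiman and Wang \cite{FMW} (see also \cite{FLM}). They apply
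Pr\'ekopa's theorem to the perspective function of $-\log f$ on $\R^{n+1}$ to
show that $p\mapsto p^n\int f^p$ is log-concave. Using that these integrals
are finite and smooth in $p$, they differentiate twice to bound the variance
of the information content for every tilted density $f^p/\int f^p$. They then
integrate these bounds back in $p$ and reach the optimal estimate for the
Laplace transform of $\h(X)-h(X)$.

The point of this note is that the passage through the tilted densities can be
omitted. The square of \eqref{eq:lc} is already the hypothesis of a
Pr\'ekopa--Leindler inequality, and the conclusion of that inequality reads
\begin{equation}\label{eq:key}
\E e^{-\beta\h(X)}\cdot\E e^{\beta\h(X)}\le(1-\beta^2)^{-n},
\qquad 0\le\beta<1.
\end{equation}
The product on the left does not change when $\h(X)$ is centered, and after
centering both factors are at least $1$. So \eqref{eq:key} controls both tails
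at once. The entropy never has to be identified as a derivative, and the
integrability of $\h(X)$ and of the powers of $f$ is a consequence rather than
a prerequisite. No fact about log-concave functions is used beyond
\eqref{eq:lc}. The price is that the constants, although better than those of
\cite{BM}, are weaker than those of \cite{FMW}.

The ingredients have been used before, and only the shortcut is claimed here.
Inequality \eqref{eq:key} is a midpoint case of the log-concavity of
$p^n\int f^p$ (\cite{FMW}, Theorem~2.9). Bobkov \cite{Bob} derived a related
moment inequality on the half-line from the Pr\'ekopa--Leindler inequality.
Bounding a product of two exponential moments and then applying Jensen's
inequality is a familiar device. It occurs in Maurey's work \cite{Mau}, and in
Section~5 of \cite{BM} for the one-dimensional measures produced by
localization.

Section~\ref{sec:pl} proves the case of the Pr\'ekopa--Leindler inequality
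that we need, so that the argument rests on no quoted result.
Section~\ref{sec:rev} establishes \eqref{eq:key}, and the two theorems are
deduced in Section~\ref{sec:pf}.

\section{The Pr\'ekopa--Leindler inequality}\label{sec:pl}

Up to a rescaling of the variables, the next lemma is the midpoint case of the
inequality of Pr\'ekopa and Leindler \cite{Pre,Lei}. The proof is the classical
one by level sets (see \cite{HM,BL} and the survey \cite{Gar}). We write $|A|$
for Lebesgue measure and put $0\cdot\infty=0$.

\begin{lem}\label{lem:pl}
Let $a,b>0$, and let $u,v,w\colon\R^n\to[0,\infty]$ be Borel functions with
$u(x)v(y)\le w(ax+by)^2$ for all $x,y\in\R^n$. Then
\[
(4ab)^n\int u\int v\le\biggl(\int w\biggr)^2.
\]
\end{lem}

\begin{proof}
Let $n=1$. We may assume that neither $u$ nor $v$ vanishes identically and, by
monotone convergence, that both are bounded. Passing to $cu$ and $v/c$ for a
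suitable $c>0$, we may also assume that they have the same supremum $M$.

For $0<r<M$ the sets $A=\{u>r\}$ and $B=\{v>r\}$ are nonempty, and
$aA+bB\subset\{w>r\}$. If $x\in A$ and $y\in B$, the two subsets
\[
a\bigl(A\cap(-\infty,x)\bigr)+by,\qquad ax+b\bigl(B\cap(y,\infty)\bigr)
\]
of $aA+bB$ lie on opposite sides of $ax+by$. Letting $x\to\sup A$ and
$y\to\inf B$, we get $|\{w>r\}|\ge a|A|+b|B|$. Integration over $0<r<M$ gives
\[
\int w\ge a\int u+b\int v\ge\biggl(4ab\int u\int v\biggr)^{1/2}.
\]

For $n>1$, let $U,V,W$ be the functions on $\R^{n-1}$ obtained from $u,v,w$ by
integrating out the last coordinate. The case $n=1$, applied to
$u(x',\cdot)$, $v(y',\cdot)$ and $w(ax'+by',\cdot)$, shows that
$4ab\,U(x')V(y')\le W(ax'+by')^2$. It remains to apply the induction
hypothesis to $4ab\,U$, $V$ and $W$.
\end{proof}

\section{A reverse Cauchy--Schwarz inequality}\label{sec:rev}

By the Cauchy--Schwarz inequality, $\int f^{1+\beta}\int f^{1-\beta}\ge1$ for
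every probability density $f$. Log-concavity provides a bound in the other
direction.

\begin{prop}\label{prop:rev}
If $f$ is a log-concave density on $\R^n$, then
\[
\int f^{1+\beta}\int f^{1-\beta}\le(1-\beta^2)^{-n},\qquad 0\le\beta<1.
\]
\end{prop}

\begin{proof}
Take $a=(1+\beta)/2$ and $b=(1-\beta)/2$, so that $4ab=1-\beta^2$. The square
of \eqref{eq:lc} is
\[
f(x)^{1+\beta}f(y)^{1-\beta}\le f(ax+by)^2,
\]
and Lemma~\ref{lem:pl} applies with $u=f^{1+\beta}$, $v=f^{1-\beta}$, $w=f$.
\end{proof}

Since $\int f^{1\pm\beta}=\E e^{\mp\beta\h(X)}$, this is \eqref{eq:key}. The two
factors in \eqref{eq:key} are positive, so both are finite, and hence $\h(X)$
is integrable. Put $\xi=\h(X)-h(X)$. The constants $e^{\pm\beta h(X)}$ cancel
in the product, so that
\begin{equation}\label{eq:centered}
\E e^{-\beta\xi}\cdot\E e^{\beta\xi}\le(1-\beta^2)^{-n}.
\end{equation}
Each factor here is at least $1$, because $e^s\ge1+s$ and $\E\xi=0$. Therefore
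each is at most $(1-\beta^2)^{-n}$. Adding the two bounds proves the following.

\begin{cor}\label{cor:mgf}
If $X$ has a log-concave density on $\R^n$, then $h(X)$ is finite and
\[
\E e^{\beta|\h(X)-h(X)|}\le2(1-\beta^2)^{-n},\qquad 0\le\beta<1.
\]
\end{cor}

\section{Proofs of Theorems \ref{thm:exp} and \ref{thm:gaus}}\label{sec:pf}

For $0\le\beta\le\frac12$ we have
$(1-\beta^2)^{-1}\le1+\frac43\beta^2\le e^{4\beta^2/3}$. Thus
Corollary~\ref{cor:mgf} with $\beta=\alpha/\sqrt n$ and Markov's inequality
give
\[
\PP\bigl\{|\h(X)-h(X)|\ge t\sqrt n\bigr\}\le2e^{4\alpha^2/3-\alpha t},
\qquad 0\le\alpha\le\tfrac12\sqrt n.
\]
The choice $\alpha=t/4$ is Theorem~\ref{thm:gaus}. The choice $\alpha=1/2$
gives the bound $2e^{1/3-t/2}$, which is at most $2e^{-t/3}$ when $t\ge2$. For
$t<2$ there is nothing to prove, since $2e^{-t/3}>2e^{-2/3}>1$. This
establishes Theorem~\ref{thm:exp}.\qed

\medskip
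We end with two remarks, which play no part in the proof.

\begin{rmk}
Proposition~\ref{prop:rev} is an equality for the product of $n$ standard
exponential densities, where $\int f^p=p^{-n}$. It also contains the optimal
variance bound of \cite{Ngu,Wan}. Indeed, if $\xi'$ is an independent copy of
$\xi$, the left-hand side of \eqref{eq:centered} equals
$\E\cosh(\beta(\xi-\xi'))\ge1+\beta^2\Var(\xi)$. Letting $\beta\to0$ yields
$\Var(\h(X))\le n$.
\end{rmk}

\begin{rmk}
One may ask whether an ingredient of the strength of Lemma~\ref{lem:pl} could
be avoided as well. In fact Theorem~\ref{thm:exp}, with any positive constant
in the exponent, implies the Brunn--Minkowski inequality for convex bodies: if
$A,B\subset\R^d$ are convex bodies of volume $1$, then $K_s=(1-s)A+sB$ has
volume at least $1$ for $0\le s\le1$.

To see this, suppose that $|K_{s_0}|<1$. Dilate $B$ slightly, so that this
remains true and $\theta=\log|B|>0$. The continuous function
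$\psi(s)=\log|K_s|-\theta s$ vanishes at $0$ and $1$ and is negative at $s_0$.
Hence it is negative on an interval $(\sigma,\tau)$ and zero at its endpoints.
On the convex body
\[
\{(s,x_1,\dots,x_N):\ \sigma\le s\le\tau,\ x_1,\dots,x_N\in K_s\}
\subset\R^{Nd+1},
\]
let $X$ have the log-concave density proportional to
$e^{-N(\theta+\varepsilon)s}$. Its first coordinate $S$ has density
proportional to $e^{N(\psi(s)-\varepsilon s)}$ on $[\sigma,\tau]$. As
$\varepsilon$ runs through $\R$, the mean $\E S$ decreases continuously from
$\tau$ to $\sigma$, so it equals $(\sigma+\tau)/2$ for some
$\varepsilon=\varepsilon_N$.

For fixed $\varepsilon>0$, the function $\psi(s)-\varepsilon s$ is maximal only
at $\sigma$, and so $\E S\to\sigma$ as $N\to\infty$. Similarly $\E S\to\tau$ for
fixed $\varepsilon<0$. It follows that $\varepsilon_N\to0$. With
$\varepsilon=\varepsilon_N$, the probability that $S$ lies in a given compact
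subset of $(\sigma,\tau)$ then tends to $0$, and therefore
\[
\frac1N\,|\h(X)-h(X)|=|\theta+\varepsilon_N|\,|S-\E S|
\longrightarrow\frac{\theta(\tau-\sigma)}2>0
\]
in probability. This contradicts Theorem~\ref{thm:exp}, which allows only
deviations of order $\sqrt N$.
\end{rmk}

\end{document}
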